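\documentclass[prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}

\begin{document}

\title{Circularity and the Kerr theorem for any dimension and cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all circular, stationary and axisymmetric Kerr-Schild metrics
with a rotating geodesic null vector, in every dimension $D\ge4$ and for a
flat or (anti-)de Sitter seed. Neither the shear-free condition nor any field
equation is assumed. Circularity produces the ellipsoidal coordinates and one
spin parameter per rotating plane, and it leaves one radial function in the
profile. In four dimensions this yields the stationary and axisymmetric Kerr
theorem of (A)dS and answers the open uniqueness question in the negative:
Carter's congruence belongs to a two-parameter family. The trace of the
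Einstein equations removes the second parameter and leads by itself to the
Kerr-Newman-(A)dS metric. In higher dimensions the vacuum equations select the
Kerr-(A)dS metrics and their warped extensions. Finally we prove, with no
symmetry assumption, that in every other Lovelock theory a geodesic
Kerr-Schild solution with invertible optical matrix and decaying profile must
be shear-free. This excludes Kerr-Schild analogs of the Myers-Perry black hole
in all those theories.
\end{abstract}

\maketitle

\section{Introduction}

Few rotating black holes are known in closed form, and the basic ones share an
algebraic structure. The Kerr metric \cite{Kerr}, its cosmological version
\cite{Carter} and their higher-dimensional counterparts \cite{MP,GLPP} all fit
the Kerr-Schild ansatz \cite{KS}
\begin{equation}\label{KS}
g_{\mu\nu}=\bar g_{\mu\nu}+2S\,l_\mu l_\nu ,
\end{equation}
where the seed $\bar g$ has constant curvature and $l$ is null and geodesic.
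Once $l$ is given, the Einstein equations are linear in the profile $S$. The
difficulty is to find $l$. In four dimensions one asks it to be shear-free, but
the Kerr theorem then leaves a free holomorphic function \cite{Stephani}.

Ay\'on-Beato, Hassa\"ine and Higuita-Borja \cite{AHH} removed this freedom in
four-dimensional Minkowski space. They showed that the rotating shear-free
geodesic congruences that are stationary and axisymmetric are those of Kerr,
and they used circularity to fix the angular dependence of $S$. They left two
problems: to find the corresponding theorem in (A)dS, and to treat higher
dimensions, where the black hole congruences do have shear. The cylindrical
case in AdS has since been solved \cite{Cyl}, but the uniqueness of Carter's
congruence is still listed as open in Refs.~\cite{Dyonic,ACH}.

Other related results either prescribe the optics or use the field equations.
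Anabal\'on \emph{et al.} \cite{ADTT} showed that circularity fixes the profile
in four and five dimensions when the congruence is given. The off-shell
characterization of Ref.~\cite{OP} concerns four-dimensional type D metrics
with shear-free principal directions. For Einstein spaces, the shear-free
condition is replaced by the optical constraint \cite{OPP,MalekPravda}, and
Kerr-(A)dS uniqueness results are known in five and six dimensions
\cite{BGR,KO} and, for $\Lambda>0$ with a condition at conformal infinity, in
all dimensions \cite{MarsPeon}.

Here we show that circularity determines the congruence as well as the
profile, so that it can take the place of the shear-free hypothesis. In
Sec.~\ref{sec:circ} we integrate the circularity conditions for all $D$ and
$\Lambda$, without field equations. This is our main result. In
Sec.~\ref{sec:four} we deduce the four-dimensional (A)dS Kerr theorem, which
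has one parameter more than the flat one. In Sec.~\ref{sec:einstein} we
complete the derivation of the black holes of general relativity. In
Sec.~\ref{sec:lovelock} we show that it cannot be repeated in any other
Lovelock theory. This was known for five-dimensional Gauss-Bonnet gravity with
a prescribed congruence \cite{EGB}, while the general analysis of
Ref.~\cite{EttKastor} left the compatibility of the equations undecided.

All fields are smooth. The results of
Secs.~\ref{sec:circ}--\ref{sec:einstein} are local. They hold near each point
of an open dense subset of the region $S\neq0$, so we may assume that each
function we meet vanishes either identically or nowhere.

\section{Stationary axisymmetric Kerr theorem from circularity}\label{sec:circ}

We write the seed in static coordinates,
\begin{equation}\label{seed}
ds_0^2=-N^2dt^2+dx\cdot dx-\frac{\kappa(x\cdot dx)^2}{N^2},\qquad
N^2=1+\kappa\,x\cdot x>0,\qquad \kappa=-\frac{2\Lambda}{(D-1)(D-2)} .
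\end{equation}
We split $x\in\mathbb R^{D-1}$ into $k\ge1$ planes, with polar coordinates
$(\rho_i,\phi_i)$, and a remainder $z\in\mathbb R^n$, so that $D=2k+n+1$. The
ansatz \eqref{KS} is \emph{stationary and axisymmetric} if $Sl_\mu l_\nu$ is
invariant under $\partial_t$ and all $\partial_{\phi_i}$. We normalize
$l_t=-1$, which makes $S$ and $l$ separately invariant. The congruence is
\emph{rotating} if some $l_{\phi_i}\ne0$. The metric is \emph{circular} if it
admits Boyer-Lindquist coordinates $t-\chi_0$, $\phi_i-\chi_i$, with $\chi_a$
functions of $(\rho,z)$, in which there are no cross terms between the Killing
coordinates and $(\rho,z)$.

Null geodesics, the shear-free property and circularity are unaffected by an
invariant conformal factor, so we divide both metrics by $N^2$. The seed
becomes $-dt^2+h$, where $h$ has constant curvature $\kappa$. The functions
$1/N$ and $x/N$ are the linear coordinates of its standard embedding, and they
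satisfy
\begin{equation}\label{hess}
\nabla\nabla f=-\kappa f\,h .
\end{equation}
With $B=1+\kappa z\cdot z$, $y_i=\rho_i^2/B$ and
$C=B/N^2=(1+\kappa\sum y_i)^{-1}$, one has
\begin{equation}\label{h}
h=C\Big[\sum_i\Big(\frac{dy_i^2}{4y_i}+y_id\phi_i^2\Big)
-\frac{\kappa C}{4}\Big(\sum_idy_i\Big)^2+\sigma\Big],\qquad
\sigma=\frac{dz\cdot dz}{B}-\frac{\kappa(z\cdot dz)^2}{B^2}.
\end{equation}
The metric $\sigma$ also has curvature $\kappa$, and $B^{-1/2}$ obeys the
analog of \eqref{hess} for $\sigma$. We denote by $\sn$ the solution of
$f''+\kappa f=0$ with $\sn0=0$ and $\sn'0=1$, and we put $\cn=\sn'$.

The null one-form is $l=-dt+U^\flat$, with $U$ a unit vector of $h$. We
decompose
\begin{equation}
U=v+\sum_i\Omega_i\partial_{\phi_i},\qquad J_i\equiv l_{\phi_i}=C\Omega_iy_i,
\qquad V\equiv|v|^2=1-\sum_i\Omega_iJ_i,
\end{equation}
where $v$ is tangent to the $(y,z)$ space. The geodesic equation is
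$\iota_UdU^\flat=0$. By Cartan's formula it is equivalent to
\begin{equation}\label{geo}
v(J_i)=0,\qquad \pounds_vv^\flat=-\sum_iJ_i\,d\Omega_i .
\end{equation}
Applying \eqref{hess} to $W_i=\rho_ie^{\mathrm i\phi_i}/N$ along the geodesics
gives
\begin{equation}\label{riccati}
U(p_i)+p_i^2+\kappa=0,\qquad p_i\equiv U(W_i)/W_i=u_i+\mathrm i\Omega_i .
\end{equation}
Note that $v$ cannot vanish on an open set. Otherwise $u_i=0$ and
$\Omega_i^2=\kappa$, so that $V=C>0$, a contradiction.

We now impose \emph{circularity}. Put $\hat S=2S/N^2$ and $\Omega_0=1$. The
rescaled inverse metric is $-\partial_t^2+h^{-1}-\hat S(\partial_t+U)^2$, and
its cross terms disappear if and only if
$d\chi_a=-\hat S[\Omega_a-v(\chi_a)]v^\flat$ for $a=0,\dots,k$. Contracting
with $v$ shows that $\hat SV\neq1$ and
\begin{equation}\label{BL}
d\chi_a=-\Omega_a\frac{\hat S}{1-\hat SV}\,v^\flat .
\end{equation}
Thus circularity means that these $k+1$ one-forms are closed. This implies two
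conditions in which the profile does not appear,
\begin{equation}\label{star}
v^\flat\wedge dv^\flat=0,\qquad d\Omega_i\wedge v^\flat=0 .
\end{equation}
We shall determine the congruence from \eqref{geo} and \eqref{star} alone.

Consider $\alpha=v^\flat/V$, which satisfies $\alpha(v)=1$. By \eqref{geo} and
\eqref{star}, $\pounds_v\alpha=\iota_vd\alpha$ is proportional to $\alpha$. It
annihilates $v$, so it vanishes. Contracting $\alpha\wedge d\alpha=0$ with $v$
then gives $d\alpha=0$. Hence
\begin{equation}\label{tau}
v^\flat=Vd\tau,\qquad U(\tau)=1,\qquad \Omega_i=\Omega_i(\tau).
\end{equation}
If all $\Omega_i$ vanish, then $l=d(\tau-t)$ is twist-free. From now on the
congruence is rotating. We absorb the planes with $\Omega_i=0$ into $z$, which
preserves \eqref{geo}--\eqref{tau}, so that $k$ counts the rotating planes.
Equation \eqref{riccati} splits into $\Omega_i'=-2u_i\Omega_i$, which shows
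that $u_i=u_i(\tau)$, and $u_i'=\Omega_i^2-u_i^2-\kappa$.

Since $v(Cy_i)=2u_iCy_i$, we have $v(y_i)=2y_i(u_i+\kappa\bar u)$ with
$\bar u=\sum u_jy_j$. Lowering the index with \eqref{h} gives
$v^\flat/C=\frac12\sum u_idy_i+w$, where $w$ is the $z$ part of $v$ lowered
with $\sigma$. Comparison with \eqref{tau} yields
\begin{equation}\label{key}
w=G\,d\tau-\frac12\sum_iu_i\,dy_i,\qquad
G\equiv\frac VC=1+\sum_i(\kappa-\Omega_i^2)y_i .
\end{equation}

This equation first relates the different planes. On a surface of constant $z$
the form $w$ vanishes, and so does its exterior derivative
$\frac12\sum(\kappa-|p_i|^2)dy_i\wedge d\tau$. On that surface
$d\tau=\sum u_jdy_j/(2G)$, whence
\begin{equation}\label{wronski}
(\kappa-|p_i|^2)u_j=(\kappa-|p_j|^2)u_i .
\end{equation}
Write $p_i=f_i'/f_i$ with $f_i''+\kappa f_i=0$, and put $R_i=|f_i|^2$. The
Wronskian $\Omega_iR_i$ of the real and imaginary parts of $f_i$ is a nonzero
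constant. Therefore $R_i$ is positive for all real $\tau$. It has a critical
point, because it is periodic for $\kappa>0$ and diverges at both ends for
$\kappa\le0$. Moreover $R_i'=2u_iR_i$ and $R_i''=2(|p_i|^2-\kappa)R_i$, so
\eqref{wronski} reads $R_i''R_j'=R_j''R_i'$. The analytic functions $R_i'$ are
thus pairwise linearly dependent, and they have a common zero, which we take as
$\tau=0$. There $p_i=\mathrm i/a_i$ for real constants $a_i\ne0$, so we may
take $f_i=a_i\cn\tau+\mathrm i\sn\tau$. These constants are the \emph{spin
parameters}. In terms of $r=\sn\tau/\cn\tau$ and $\Xi_i=1-\kappa a_i^2$,
\begin{equation}\label{uO}
d\tau=\frac{dr}{1+\kappa r^2},\quad R_i=\frac{r^2+a_i^2}{1+\kappa r^2},\quad
\Omega_i=\frac{a_i}{R_i},\quad u_i=\frac{\Xi_ir}{r^2+a_i^2},\quad
\kappa-|p_i|^2=-\frac{\Xi_i(1-\kappa r^2)}{r^2+a_i^2}.
\end{equation}

Equation \eqref{key} now has an integrating factor. Define
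\begin{equation}\label{Phi}
Y=\sum_i\frac{\Xi_iy_i}{r^2+a_i^2},\qquad
\Phi=\frac{r^2(1-Y)}{1+\kappa r^2}
=\frac{r^2(1+\kappa\sum y_i)}{1+\kappa r^2}-\sum_i\frac{r^2y_i}{r^2+a_i^2}.
\end{equation}
Differentiating the last expression and using \eqref{uO}, we find
$d\Phi=2r\,w/(1+\kappa r^2)$. Consequently $\Phi$ depends only on $z$.
Contracting \eqref{key} with $v$ and using $\bar u=rY$ gives
\begin{equation}\label{w2}
|w|_\sigma^2=1+\sum_i(\kappa-|p_i|^2)y_i-\kappa\bar u^2=(1-Y)(1+\kappa r^2Y).
\end{equation}
Since $1-\kappa\Phi=(1+\kappa r^2Y)/(1+\kappa r^2)$, this is the eikonal
equation
\begin{equation}\label{eikonal}
|d\Phi|_\sigma^2=4\Phi(1-\kappa\Phi).
\end{equation}
For $D=4$ and $\kappa=0$ it reduces to the equation $f'^2=4f$, which
Ref.~\cite{AHH} obtained from the vanishing of the shear.

For $\kappa\le0$ we have $\kappa r^2Y\ge\kappa\sum y_i>-1$, so
$1-\kappa\Phi>0$. For $\kappa>0$ we may move the origin of $\tau$ by a quarter
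period, which acts as
\begin{equation}\label{inv}
r\to-\frac1{\kappa r},\qquad a_i\to\frac1{\kappa a_i},\qquad
\Phi\to\frac1\kappa-\Phi .
\end{equation}
The solutions of \eqref{eikonal} therefore reduce to
\begin{equation}\label{sol}
\Phi=0\qquad\text{or}\qquad\Phi=\sn^2s,\quad|ds|_\sigma=1 .
\end{equation}
In the original coordinates, \eqref{Phi} and the congruence read
\begin{gather}
\sum_{i=1}^k\frac{\rho_i^2}{r^2+a_i^2}+\frac{B\,\Phi(z)}{r^2}
=\frac{N^2}{1+\kappa r^2},\label{ellipsoid}\\
l=-dt+\frac{V\,dr}{1+\kappa r^2}+\sum_i\frac{\Omega_i\rho_i^2}{N^2}d\phi_i,
\qquad \Omega_i=\frac{a_i(1+\kappa r^2)}{r^2+a_i^2},\qquad
V=1-\sum_i\frac{\Omega_i^2\rho_i^2}{N^2}.\label{l}
\end{gather}
Finally, the forms \eqref{BL} are closed if and only if $\hat SV$ depends only
on $\tau$, that is,
\begin{equation}\label{profile}
2S=\frac{N^2F(r)}{V},\qquad F\ne1 .
\end{equation}

For the converse, choose constants $a_i$ and a function \eqref{sol}. Let
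$r\ne0$ be a root of \eqref{ellipsoid} with $1+\kappa r^2>0$ and $V\neq0$, and
define $v$ by $v^\flat=Vd\tau$. The differential of \eqref{ellipsoid} is
\eqref{key} with $w=(1+\kappa r^2)d\Phi/(2r)$. Hence $v(Cy_i)=2u_iCy_i$, which
gives $v(J_i)=0$. Equation \eqref{eikonal} gives \eqref{w2}, and hence
$|v|^2=V$ and $v(\tau)=1$. Thus $l$ is null. Moreover
$\pounds_vv^\flat=v(V)d\tau=-\sum J_id\Omega_i$, so $l$ is geodesic. We have
proved the following.

\medskip\noindent\textbf{Theorem 1.} \emph{For any $D\ge4$ and any $\Lambda$,
the circular, stationary and axisymmetric metrics \eqref{KS} with a rotating
geodesic congruence are exactly those given by
\eqref{sol}--\eqref{profile}, with arbitrary constants $a_i\neq0$ and an
arbitrary function $F(r)$.}
\medskip

When all $\lfloor(D-1)/2\rfloor$ planes rotate, the congruence contains no free
function. For odd $D$ we have $n=0$ and $\Phi=0$, and it is the congruence of
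Refs.~\cite{MP,GLPP}. For even $D$ we have $n=1$ and $\sigma=ds_0^2$, where
$z=\sn s_0/\cn s_0$. Then either $\Phi=0$, which extends the odd-dimensional
congruence along $z$, or $\pm s=s_0-b$ with $b$ constant, so that
\begin{equation}\label{b}
B\Phi=(z\cn b-\sn b)^2 .
\end{equation}
For $n\geq2$ the function $s$ is the distance from an arbitrary hypersurface of
the nonrotating directions, up to a constant. The metrics \eqref{profile}
generalize those of G\"urses and G\"ursey \cite{GG}.

\section{Shear-free congruences of four-dimensional (A)dS}\label{sec:four}

We now set $D=4$, drop circularity, and ask instead that the invariant geodesic
congruence be shear-free. This is the problem posed in Ref.~\cite{AHH}. It
amounts to finding the axisymmetric members of the class of geodesic foliations
of $h$ studied by Baird and Wood \cite{BW}. We do so by showing that they
satisfy \eqref{star}.

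With $X=\rho/N$ and $C=1-\kappa X^2$, we have
$h=dX^2/C+X^2d\phi^2+C\,ds_0^2$. Let $e_1,e_2,e_3$ be the corresponding
oriented orthonormal frame. Since $U$ commutes with the Killing field
$\partial_\phi$,
\begin{equation}
\nabla_{\partial_\phi}U=\nabla_U\partial_\phi=\sqrt C\,e_3\times U .
\end{equation}
The vector $\xi=U\times\partial_\phi=X(U_1e_3-U_3e_1)$ is nonzero, tangent to
the $(X,s_0)$ plane and orthogonal to $v$. The congruence is shear-free if and
only if $\nabla U$ commutes with the rotation $U\times$ of $U^\perp$.
Equivalently, the vector
\begin{equation}
Z=\nabla_\xi U-U\times\nabla_{\partial_\phi}U
=\nabla_\xi U-\sqrt C\,(e_3-U_3U)
\end{equation}
must vanish. Now differentiate $pW=dW(U)$ along $\xi$. The Hessian term drops
out by \eqref{hess}, leaving $W\xi(p)+p\,dW(\xi)=dW(\nabla_\xi U)$. Since
$dW(e_3)=0$ and $dW(\xi)=-\sqrt C\,U_3W$, this is
\begin{equation}\label{shear}
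W\,\xi(p)=dW(Z).
\end{equation}

If $Z=0$, then $\xi(\Omega)=0$, which is the second condition in \eqref{star}.
The first is automatic in two variables. Hence a rotating shear-free congruence
is one of those found in Sec.~\ref{sec:circ}.

Conversely, those congruences have $\xi(p)=0$, so $Z$ lies in the kernel of
$dW$, which is spanned by $e_3$. It is also orthogonal to $U$. If $d\Phi\ne0$,
then $U_3\ne0$ and therefore $Z=0$. If $\Phi=0$, then $U_3=0$, $uy=r$ and
$\nabla_{e_3}U=U(\ln\sqrt C)e_3$. This gives
$Z=-\sqrt C(1+\kappa r^2)e_3\neq0$. This last congruence has $J=a$ and
$V=V(r)$, so it is twist-free. Using \eqref{b}, we arrive at the (A)dS Kerr
theorem.

\medskip\noindent\textbf{Theorem 2.} \emph{For $D=4$, the rotating, stationary
and axisymmetric shear-free null geodesic congruences of \eqref{seed} are
exactly those given by \eqref{l} with}
\begin{equation}\label{ab}
\frac{\rho^2}{r^2+a^2}+\frac{(z\cn b-\sn b)^2}{r^2}
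=\frac{1+\kappa(\rho^2+z^2)}{1+\kappa r^2},
\end{equation}
\emph{where $a\neq0$ and $b$ are constants. Every twisting geodesic congruence
of a circular, stationary and axisymmetric metric \eqref{KS} belongs to this
family, and is therefore shear-free.}
\medskip

In the nonrotating case $U=\nabla\tau$, and the shear-free congruences are the
normals to the totally umbilical surfaces of revolution of $h$.

Carter's congruence is the case $b=0$. For $\kappa=0$ the constant $b$ is
removed by translating $z$, and we recover the theorem of Ref.~\cite{AHH}. For
$\kappa\ne0$ there is no such translation. An isometry that preserves the two
Killing fields up to sign preserves their norms $N$ and $\rho$, and hence
$z^2$. Furthermore, for $\Xi\neq0$ the function $\Omega(\tau)$ fixes the origin
of $\tau$, so the congruence determines $\Phi$ up to \eqref{inv}. Thus, for
$\kappa\,\Xi\sn b\cn b\neq0$, the congruence \eqref{ab} differs from all of
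Carter's, and \emph{uniqueness fails for both signs of $\Lambda$}.

For $\Xi>0$ the focal ring $r=V=0$ lies at $z=\sn b/\cn b$. Static observers
away from the center of (A)dS are accelerated, so $b$ plays the role of the
acceleration parameter familiar from the Pleba\'nski-Demia\'nski metrics
\cite{PD}. Theorem 2 shows that there is no other freedom.

\section{Kerr-(A)dS and Kerr-Newman-(A)dS black holes}\label{sec:einstein}

We use the curvature of \eqref{KS} computed in Ref.~\cite{MalekPravda},
Eqs.~(15), (24) and (25). First,
$R_{\mu\nu}l^\mu l^\nu=-2S\,(\nabla_ll)^2$. The geodesic hypothesis of Theorem
1 therefore follows from $R_{\mu\nu}l^\mu l^\nu=0$, and also from the null
energy condition when $S>0$. Next, let $\lambda$ be the affine parameter of $l$
in $\bar g$, and let a prime now denote $d/d\lambda$. Let $\mathsf L$ be the
optical matrix, that is, the projection of $\nabla l$ on the
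$(D-2)$-dimensional screen, and define $\Delta$ along each ray by
$\Delta'/\Delta=\operatorname{tr}\mathsf L$. In a parallel frame
$\mathsf L'=-\mathsf L^2$, and
\begin{equation}\label{ricci}
R-\bar R=\frac{2(S\Delta)''}{\Delta},\qquad
R_{IJ}-\bar R_{IJ}=\frac{2(S\Delta)'}{\Delta}\mathsf L_{(IJ)}
-2S(\mathsf L\mathsf L^T)_{IJ},
\end{equation}
where $I,J$ are screen indices.

To compute $\Delta$, we introduce the following constants along the rays:
\begin{equation}
q_i=\frac{J_i}{a_i}=\frac{Cy_i}{R_i},\qquad q_0=1-\sum_iq_i,\qquad
c^2=1-\kappa\sum_ia_i^2q_i .
\end{equation}
Equations \eqref{uO} and \eqref{Phi} give
\begin{equation}\label{P}
C\Phi=q_0\sn^2\tau,\qquad C(1-\kappa\Phi)=c^2\cn^2\tau,\qquad
V=1-\sum_i\frac{a_i^2q_i(1+\kappa r^2)}{r^2+a_i^2}\equiv\frac{P(r)}{\Pi(r)},
\end{equation}
where $\Pi=\prod(r^2+a_i^2)$. On each ray, $P$ is an even polynomial of degree
$2k$, with leading coefficient $c^2>0$ and $P(0)=q_0\Pi(0)$. Up to a constant,
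the volume form of $h$ is
$C^{(n-1)/2}\prod_i[d(q_iR_i)\,d\phi_i]\,\mathrm{vol}_\sigma$.

Suppose first that $\Phi=\sn^2s$. We choose signs so that
$\sqrt C\sn s=\sqrt{q_0}\sn\tau$ and $\sqrt C\cn s=c\cn\tau$. Let $\eta$ label
the gradient lines of $s$. They are geodesics of $\sigma$, and $\eta$ is
constant on the rays because $w\propto ds$. The Jacobi equation and
\eqref{hess} give
\begin{equation}
\mathrm{vol}_\sigma\propto\prod_{J=1}^{n-1}(\alpha_J\cn s+\beta_J\sn s)\,ds\,d\eta,
\qquad B^{-1/2}=\alpha_0\cn s+\beta_0\sn s,
\end{equation}
with coefficients that depend only on $\eta$. At fixed $y_i$, Eq.~\eqref{key}
gives $\partial s/\partial\tau=V/(c\sqrt{q_0})$. Hence
$(\tau,q_i,\phi_i,\eta)$ are coordinates. In them the volume density is, up to
a factor constant on rays, $\cn^{D-2}\tau\,P(r)T(r)$, and
\begin{equation}\label{Tnu}
T=\prod_{J=1}^{n-1}(\alpha_Jc+\beta_J\sqrt{q_0}\,r),\qquad
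\nu\equiv\frac1{N\cn\tau}=\alpha_0c+\beta_0\sqrt{q_0}\,r .
\end{equation}

If $\Phi=0$, then $q_0=0$ and $z$ is constant on the rays. In this case
$\prod d(q_iR_i)=\pm2\prod R_i\,(\sum u_iq_i)\,d\tau\,dq_1\cdots dq_{k-1}$,
with $\sum u_iq_i=V/r$. The same density results, with $T=1/r$, and
$\nu=c/\sqrt B$ is constant on rays.

Restoring the conformal factor, in both cases
\begin{equation}\label{Delta}
d\lambda=\frac{dr}{\nu^2},\qquad \Delta=\frac{PT}{\nu^{D-2}},\qquad
S=\frac{M(r)}{\nu^2P},\qquad 2M\equiv(1+\kappa r^2)\Pi F .
\end{equation}

We now impose only the \emph{trace} equation $R=\bar R$. By \eqref{ricci},
$S\Delta$ is an affine function of $\lambda$, and these functions have the form
$(A_0+A_1r)/\nu$. Thus on each ray
\begin{equation}\label{trace}
M(r)\,T(r)=(A_0+A_1r)\,\nu(r)^{D-1}.
\end{equation}
It follows that $M$ is a nonzero rational function, the same for all
neighboring rays.

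We claim that $\nu$ can be taken independent of $r$. Suppose that
$\alpha_0\beta_0\ne0$. The root $r_*=-\alpha_0c/(\beta_0\sqrt{q_0})$ of $\nu$
is a zero of the right-hand side of order at least $D-1>\deg T$, so it is a
zero of $M$. It must therefore be constant. At fixed $\eta$ this makes
$c^2/q_0$ independent of the $q_i$, which requires all $\Xi_i=0$. In that case
the $R_i$ are constant, the origin of $\tau$ is arbitrary, and we move $r_*$ to
infinity, so that $\beta_0=0$. Suppose next that $\alpha_0=0$. This requires
$\kappa>0$, since for $\kappa\le0$ the function $B^{-1/2}$ is positive along
complete geodesics. The shift \eqref{inv} then turns this case into
$\beta_0=0$. This proves the claim.

Thus $r$ is an affine parameter and $MT$ is linear in $r$. For \eqref{b} we
have $T=1$ and $\beta_0=\mp\kappa\sn b$. We may therefore set $b=0$, and
\begin{equation}\label{KN}
M=mr-\tfrac12\mathcal Q
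\end{equation}
with constants $m$ and $\mathcal Q$.

For \emph{vacuum} solutions we also use the screen components in
\eqref{ricci}. Contracting them with a complex eigenvector of $\mathsf L^T$ and
its conjugate shows that every nonzero eigenvalue $\varrho$ satisfies
\begin{equation}\label{oc}
\operatorname{Re}(1/\varrho)=S\Delta/(S\Delta)' .
\end{equation}
Jacobi fields along null geodesics of $\bar g$ are linear in $\lambda$. Hence
these eigenvalues are $1/(\lambda-\lambda_*)$, where $\lambda_*$ runs over the
roots of $\Delta$. So all roots of $PT$ have the same real part. That real part
is zero, since the roots of $P$ (of $P/r$ when $\Phi=0$) form a nonempty set
symmetric under $r\to-r$. Consequently $\alpha_J\beta_J=0$ for every $J$, and
$T\propto r^j$. Here $j$ is the number of vanishing $\alpha_J$, and $j=-1$ when
$\Phi=0$. Equation \eqref{oc} now gives $S\Delta\propto r$, that is,
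\begin{equation}\label{mass}
M=m\,r^{1-j}.
\end{equation}

It remains to identify $s$. In the complete space of curvature $\kappa$, map
each point of a level set of $s$ to the point $s=0$ of its gradient line. This
map has constant rank $n-1-j$, so its image is a submanifold $\mathcal Z$ of
codimension $j+1$. The gradient lines fill an open subset of its unit normal
bundle. The shape operators of $\mathcal Z$ along these normals have
eigenvalues $-\beta_J/\alpha_J=0$, so $\mathcal Z$ is totally geodesic. For
$\kappa\ne0$, the condition $\beta_0=0$ says that the embedding coordinate
$B^{-1/2}$ vanishes on its normals. The totally geodesic subspace containing
$\mathcal Z$ then passes through $z=0$. For $\kappa=0$ we achieve this by a
translation. After a rotation, $z=(\tilde z,\hat z)$ with
$\tilde z\in\mathbb R^{j+1}$ and $B\Phi=|\tilde z|^2$.

If there is no $\hat z$, then $\nu=c$. Put $a_0=0$, $\Xi_0=1$ and
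$\mu_i^2=\Xi_iq_i/c^2$ for $i=0,\dots,k$. Then $\sum\mu_i^2=1$,
$\Xi_i\rho_i^2=(r^2+a_i^2)\mu_i^2$, $|z|^2=r^2\mu_0^2$, and
\begin{equation}\label{GLPP}
ds^2=ds_0^2+\frac{2M(r)}{\Pi\,\Upsilon}
\Big(-\sum_{i=0}^k\frac{\mu_i^2}{\Xi_i}(dt-a_id\phi_i)
+\frac{\Upsilon\,dr}{1+\kappa r^2}\Big)^2,\qquad
\Upsilon=\sum_{i=0}^k\frac{r^2\mu_i^2}{r^2+a_i^2}.
\end{equation}
With \eqref{mass}, this is the Kerr-(A)dS metric of Ref.~\cite{GLPP}, after
$(t,\phi_i)\to-(t,\phi_i)$. In the coordinates $q_i$ it is analytic in the
$a_i$, so no bound on the spins is needed. We include in the family the values
$\Xi_i=0$, which are limits of the kind considered in Ref.~\cite{CER}. For
$D=4$, Eqs.~\eqref{GLPP} and \eqref{KN} give the Kerr-Newman-(A)dS metric with
squared charge $\mathcal Q$.

If $\hat z$ is present, we rescale $(\rho_i,\tilde z)$ by $\hat B^{-1/2}$,
where $\hat B=1+\kappa|\hat z|^2$. Equations
\eqref{ellipsoid}--\eqref{profile} then give
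\begin{equation}\label{warp}
ds^2=\hat B\,ds^2_{\text{Kerr-(A)dS}}+d\hat z\cdot d\hat z
-\frac{\kappa(\hat z\cdot d\hat z)^2}{\hat B},
\end{equation}
where the first factor has dimension $2k+j+2$. This iterated Brinkmann warp is
again Einstein \cite{MalekPravda}. The results of this section are as follows.

\medskip\noindent\textbf{Theorem 3.} \emph{Let \eqref{KS} be circular,
stationary and axisymmetric. If $D=4$, the congruence is geodesic and twisting,
and $R=4\Lambda$, then the metric is Kerr-Newman-(A)dS, with $\mathcal Q$ of
any sign. For any $D$, if the congruence is rotating and the vacuum equations
with cosmological constant $\Lambda$ hold, then the metric is Kerr-(A)dS or one
of its warped extensions \eqref{warp}.}
\medskip

The second statement overlaps with Refs.~\cite{BGR,KO,MarsPeon}, which start
from other hypotheses. The first uses no Maxwell equation and no ansatz for the
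gauge potential.

\section{Lovelock gravity}\label{sec:lovelock}

In this section we assume no symmetry. Let $D\ge5$, and let $\bar g$ be a
vacuum of a Lovelock theory \cite{Lovelock}. Let $\mathcal R$ be the Riemann
tensor of $g$ minus that of constant curvature $-\kappa$. The field equations
$\mathcal E=0$ can be written, for unit spacelike vectors $e$, as
\begin{equation}
\mathcal E(e,e)=\sum_{1\le p\le(D-1)/2}c_p\,
\varepsilon_p(\mathcal R|_{e^\perp})=0 .
\end{equation}
Here $\varepsilon_p$ is the Lovelock scalar of order $p$. We normalize it so
that, for a diagonal curvature tensor, it is the sum of the products of
sectional curvatures over all sets of $p$ disjoint frame planes. We suppose
that $c_p\ne0$ for some $p\ge2$. We denote by $p_0$ the lowest order present,
and by $p_1$ the lowest order present that is at least two.

Let $l$ be geodesic and affinely parametrized. Consider a ray on which
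$\mathsf L$ is invertible, $S\ne0$, and $S\to0$ as $\lambda\to\infty$. Then
$\mathsf L=(\lambda+\mathsf b)^{-1}$ for a constant matrix $\mathsf b$, which
we make traceless by shifting $\lambda$. Take a null frame $e_0=l$, $e_1$,
$e_I$ with $g_{01}=1$ and $I\geq2$. By Eqs.~(A.1)--(A.4) of
Ref.~\cite{MalekPravda}, $\mathcal R$ has no components of positive boost
weight, and those of weight zero are
\begin{equation}\label{riem}
\begin{gathered}
\mathcal R_{0101}=-S'',\qquad
\mathcal R_{0I1J}=S'\mathsf L_{IJ}-2S(\mathsf A\mathsf L)_{IJ},\qquad
\mathcal R_{01IJ}=\mathcal R_{0I1J}-\mathcal R_{0J1I},\\
\mathcal R_{IJKL}=-4S\big(\mathsf A_{IJ}\mathsf A_{KL}
+\mathsf A_{L[I}\mathsf A_{J]K}+\Sigma_{L[I}\Sigma_{J]K}\big).
\end{gathered}
\end{equation}
Here $\Sigma$ and $\mathsf A$ are the symmetric and antisymmetric parts of
$\mathsf L$. Only these components enter $\mathcal E_{01}$ and
$\mathcal E_{IJ}$. Put $2S=\lambda^2\psi$ and $\mathsf x=\mathsf b/\lambda$,
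and let a dot denote $\lambda\,d/d\lambda$. The components \eqref{riem} are
linear in $(\psi,\dot\psi,\ddot\psi)$, with coefficients analytic in
$\mathsf x$ near zero.

At $\mathsf x=0$ they are diagonal. The sectional curvature is $\psi$ for
screen planes, $\psi+\dot\psi/2$ for mixed planes, and
$\psi+(3\dot\psi+\ddot\psi)/2$ for the $01$ plane. Put $d=D-3$ and
\begin{equation}
\omega(\psi)=\sum_pc_p\binom{d}{2p-2}(2p-3)!!\,\psi^{p-1}.
\end{equation}
Consider $\sum c_p\varepsilon_{p-1}$ on $d$ orthonormal directions, of which
none, one or two lie in the $01$ plane. Counting sets of disjoint planes gives,
respectively,
\begin{equation}
\omega,\qquad\omega_1=\omega+\frac{\dot\omega}d,\qquad
\omega_2=\omega+\frac{(2d-1)\dot\omega+\ddot\omega}{d(d-1)} .
\end{equation}
Similarly, $\sum c_p\varepsilon_{p-2}$ on $d-2$ screen directions equals
$2\,\partial_\psi\omega/[d(d-1)]$.

By the antisymmetry of the Lovelock tensors, $\mathcal E_{01}$ contains neither
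$\mathcal R_{0101}$ nor $\mathcal R_{01IJ}$, and it is at most linear in
$\mathcal R_{0I1J}$. Its term of order $p$ is therefore $\psi^{p-1}$ times a
linear combination of $\dot\psi$ and $\psi$. At $\mathsf x=0$ it gives
Wheeler's equation \cite{Wheeler},
$\omega\dot\psi+(D-1)\int_0^\psi\omega=0$. Dividing by $\psi^{p_0-1}$, we
obtain for large $\lambda$
\begin{equation}\label{Gamma}
\dot\psi=-\psi\,\Gamma(\psi,\mathsf x),\qquad
\Gamma(0,0)=\gamma\equiv\frac{D-1}{p_0}\ge2,
\end{equation}
with $\Gamma$ analytic near the origin. Hence $\psi$ decays like a power, and
$\lambda^\gamma\psi$ has a finite nonzero limit. The hypothesis $S\to0$ forces
$\gamma>2$.

We use \eqref{Gamma} and its derivative to eliminate $\dot\psi$ and
$\ddot\psi$. The traceless part of $\mathcal E_{IJ}$ becomes an analytic
function $\mathcal T(\psi,\mathsf x)$, divisible by $\psi^{p_0}$ and
equivariant under $O(D-2)$. By isotropy it vanishes at $\mathsf x=0$, and for
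antisymmetric $\mathsf x$ it also vanishes to first order. Both facts hold for
arbitrary $\psi,\dot\psi,\ddot\psi$. We may therefore use $\Gamma(\psi,0)$ to
compute the leading terms in $\mathsf x$.

The linear term of $\mathcal T$ is a multiple of the traceless symmetric part
of $\mathsf x$. To find the coefficient, take
$\lambda\mathsf L=\mathrm{diag}(1+\delta,1,\dots,1)$, with the first entry
along $e_2$. To first order in $\delta$,
\begin{equation}
\mathcal E_{44}-\mathcal E_{22}
=\delta\big[(2\psi+\dot\psi)\omega_1+(d-1)\psi\omega_2\big]
=-\delta\,\psi\omega\Big[\frac{\gamma-2}{d}+O(\psi)\Big],
\end{equation}
where we used $\dot\omega=-[D-1-\gamma+O(\psi)]\omega$. The coefficient is
nonzero. Multiplying $\mathcal T=0$ by $\lambda/\psi^{p_0}$ and letting
$\lambda\to\infty$ shows that $\mathsf b$ is antisymmetric.

For antisymmetric $\mathsf x$, the function $\mathcal T$ is divisible by
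$\psi^{p_1}$. This needs proof only for $p_0=1$. In that case
$\mathsf L\mathsf L^T=\Sigma/\lambda$, so by \eqref{ricci} the screen Ricci
components of $\mathcal R$ are a multiple of $\Sigma$. Their trace is
proportional to the Einstein part of $\mathcal E_{01}$. Thus $\mathcal T$
vanishes identically in Einstein gravity. The higher terms change $\Gamma$ by
$O(\psi^{p_1-1})$ and $\mathcal T$ by $O(\psi^{p_1})$, as claimed.

By equivariance, the quadratic term of $\mathcal T$ is a multiple of the
traceless part of $\mathsf x^2$. To find the coefficient, let $\mathsf x$ have
one block, with entries $\pm\epsilon$, in the $23$ plane. To order
$\epsilon^2$, Eq.~\eqref{riem} changes the sectional curvatures as follows:
\begin{itemize}
\item by $-4\epsilon^2\psi$ for the $23$ plane;
\item by $-\epsilon^2\psi$ for planes joining $e_2$ or $e_3$ to another screen
direction;
\item by $-\epsilon^2\dot\psi/2$ for planes joining $e_2$ or $e_3$ to the $01$
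plane.
\end{itemize}
In an orthonormal frame there are also three off-diagonal components on the
span of $e_0,\dots,e_3$, of magnitudes $|\epsilon\dot\psi|$,
$|\epsilon\dot\psi|/2$ and $|\epsilon\dot\psi|/2$. Each has one timelike index,
so they add minus the sum of their squares, $-\frac32\epsilon^2\dot\psi^2$, to
$\varepsilon_2$ of that span. Altogether, to order $\epsilon^2$,
\begin{equation}
\mathcal E_{44}-\mathcal E_{22}
=-\epsilon^2\Big[\dot\psi\omega_1+(d+2)\psi\omega_2
+\frac{3\dot\psi\dot\omega}{d(d-1)}\Big]=-\frac{\epsilon^2K}{d(d-1)},
\end{equation}
where
\begin{equation}
K=d(d-1)\,\omega\big[\dot\psi+(D-1)\psi\big]
+(D-1)\big[\dot\psi\dot\omega+(2d-1)\psi\dot\omega+\psi\ddot\omega\big].
\end{equation}
We evaluate $K$ with Wheeler's equation. For $p_0\ge2$,
\begin{equation}
K=\big[6(D-1-\gamma)+O(\psi)\big]\psi\omega .
\end{equation}
For $p_0=1$, normalize $\omega=1+\tilde c\,p_1\psi^{p_1-1}+\cdots$ with
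$\tilde c\ne0$. Then
\begin{equation}
K=\tilde c\,(D-1)(p_1-1)\,[p_1(D-1)-d]\,[p_1(D-1)-d+1]\,\psi^{p_1}
+O(\psi^{p_1+1}).
\end{equation}
In both cases the coefficient of $\psi^{p_1}$ is nonzero. Multiplying
$\mathcal T=0$ by $\lambda^2/\psi^{p_1}$ and letting $\lambda\to\infty$ shows
that $\mathsf b^2$ is a multiple of the identity. So is
$\Sigma=\lambda(\lambda^2-\mathsf b^2)^{-1}$, and the ray is shear-free. For
odd $D$ the matrix $\mathsf b$ is singular, and hence it vanishes.

It remains to see which congruences of Theorem 1 can have this property. By
\eqref{Delta}, the polynomial $PT$, regarded as a binary form of degree $D-2$,
must have either a single real root or a single pair of nonreal conjugate
roots.

If $\Phi=0$, then $r=0$ is a root, so $n=0$, $k\geq2$ and $P=c^2r^{2k}$. This
identity is affine in the $q_i$, so it holds on the whole hyperplane
$\sum q_i=1$. Setting one $q_i=1$ and the others to zero gives $\Xi_i=0$ for
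each $i$. Then $c=0$, which is impossible.

If $\Phi\ne0$, then $P(0)\neq0$ and $P$ has two distinct roots $\pm r_1$. The
factors of $T$ are real, so $n=1$ and $P=c^2(r^2-r_1^2)^k$ with $k\ge2$. The
nonzero polynomial $\partial P/\partial q_1$ does not depend on the $q_i$ and
vanishes at $r_1$, so $r_1$ is constant. The identity for $P$ then extends to
$q_i=0$, giving $P=c^2\Pi$. At $r=0$ this says that $q_0=c^2$ identically, that
is, all $\Xi_i=0$. We have proved the following.

\medskip\noindent\textbf{Theorem 4.} \emph{Let \eqref{KS}, with $l$ geodesic,
solve a Lovelock theory other than Einstein's that has $\bar g$ as a vacuum.
Along every ray with invertible optical matrix on which $S\ne0$ tends to zero
at infinity, $l$ is shear-free. For odd $D$ it is also twist-free. If all rays
are of this kind and the metric is circular, stationary and axisymmetric, then
the congruence is not rotating, unless $D$ is even, $\Lambda<0$ and all
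$(D-2)/2$ spins satisfy $\kappa a_i^2=1$.}
\medskip

The exceptional congruence is the Hopf fibration of the sphere $h$. The decay
hypothesis cannot be dropped: the rotating solution of Ref.~\cite{EGB} is built
on a shearing congruence and has a growing profile.

\section{Conclusions}

For a rotating geodesic Kerr-Schild congruence, circularity does in every
dimension what the shear-free condition does in four. It makes the angular
velocities of the rays functions of one radial variable, and the spin
parameters and ellipsoids follow by integration. No field equation enters, so
the classification applies to any matter source and any metric theory of
gravity. In four-dimensional (A)dS, symmetry leaves an axial displacement
besides the spin, and the trace equation selects Carter's congruence. Among
Lovelock theories, only Einstein's admits a decaying profile on the shearing
Myers-Perry and Kerr-(A)dS congruences.

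Our classification is local and refers to the static frame \eqref{seed}.
Circularity is a hypothesis throughout Theorems 1 and 3, although in
four-dimensional vacuum and electrovacuum it follows from the circularity
theorem \cite{Stephani}. It would be interesting to carry out the same
integration for the curved Carter seeds of Ref.~\cite{ACH}, and to find out
whether adding further null directions to the ansatz avoids the Lovelock
obstruction.

\end{document}
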